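# Global bases of bosonic extensions: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park state that the bosonic extension of any symmetrizable generalized Cartan matrix has a global basis over $\mathbb Z[q]$. We show that this statement is true exactly in finite type, so it cannot be proved in its printed generality. We give a short proof of it in finite type, based on one exchange formula. The same proof gives a corrected theorem for every symmetrizable matrix, in which only the coefficients change. The corrected basis contains the originally proposed elements whenever they exist.

## 1. Statement and earlier work

### 1.1. The half quantum group

Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix with symmetrizing positive integers $d_i$. We take $I$ finite, since each basis element below involves only finitely many indices. On the root lattice put
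$$\alpha_i\cdot\alpha_j=d_ic_{ij},\qquad N(\mu)=\tfrac12\,\mu\cdot\mu\in\mathbb Z .$$
Write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. Let $K=\mathbb Q(q^{1/2})$, $\mathcal Z=\mathbb Z[q^{\pm1}]$ and $q_i=q^{d_i}$. A bar on a scalar denotes $q^{1/2}\mapsto q^{-1/2}$.

Let $F$ be the free $K$-algebra on generators $f_i$ of degree $|f_i|=\alpha_i$. Give $F\otimes F$ the product
$$(x\otimes y)(x'\otimes y')=q^{-|y|\cdot|x'|}\,xx'\otimes yy'.$$
The algebra map $r:F\to F\otimes F$ with $r(f_i)=f_i\otimes1+1\otimes f_i$ is coassociative. We write $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with homogeneous factors. Lusztig's symmetric form on $F$ is determined by
$$(1,1)=1,\qquad (f_i,f_j)=\frac{\delta_{ij}}{1-q_i^2},\qquad (x,yz)=\sum(x_{(1)},y)(x_{(2)},z).$$
Different degrees are orthogonal. Let $J$ be the radical of the form, and let $U=F/J$.

We use four standard facts about $U$. In [L], the parameter is $v=q^{-1}$.

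* **(F1)** $J$ is the ideal generated by the quantum Serre elements, so $U=U_q^-(\mathfrak g)$. Moreover $r(J)\subset J\otimes F+F\otimes J$ [L, §1.2, 33.1.3].
* **(F2)** The canonical basis is a homogeneous $\mathcal Z$-basis of the $\mathcal Z$-algebra $U_{\mathcal Z}$ generated by the divided powers of the $f_i$. Its Gram matrix has entries in $\mathbb Q(q)\cap\mathbb Z[[q]]$ and is the identity at $q=0$. Each $Uf_i$ is spanned by a subset of it [L, Ch. 14], [Kas].

The form identifies $U$ with its graded dual $A_q(\mathfrak n)$; this is the isomorphism $\iota$ of [KKOP]. The basis $B$ dual to the canonical basis is the upper global basis. It contains $1$ and the elements $x_i=(1-q_i^2)f_i$, which are denoted $\langle i\rangle$ in [KKOP].

* **(F3)** The bar-semilinear map $\mathsf c:U\to U$ fixing each element of $B$ satisfies $\mathsf c(xy)=q^{|x|\cdot|y|}\mathsf c(y)\mathsf c(x)$ [Ki, Prop. 3.6].
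* **(F4)** In finite type, $U_{\mathcal Z}$ has an orthogonal $\mathcal Z$-basis $\{E\}$, the PBW basis, and each $(E,E)^{-1}$ is a product of factors $1-q^{2n}$ [L, 1.4.4, 38.2.3, §41.1].

The Gram matrix of $B$ is the inverse of the one in (F2). The coefficients of $r$ in the basis $B$ are the structure constants of the canonical basis. Hence, for $b,b'\in B$,
$$(b,b')\in\mathbb Q(q)\cap\bigl(\delta_{bb'}+q\mathbb Z[[q]]\bigr),\qquad r(b)\in\sum_{a,a'\in B}\mathcal Z\,a\otimes a'. \tag{1}$$

### 1.2. The bosonic extension

The bosonic extension $\widehat{\mathcal A}$ is the $K$-algebra with generators $f_{i,m}$, for $i\in I$ and $m\in\mathbb Z$. We call $m$ the *level*. The relations are the quantum Serre relations within each level, and
$$f_{i,m}f_{j,p}=q^{(-1)^{p-m+1}\alpha_i\cdot\alpha_j}f_{j,p}f_{i,m}+\delta_{ij}\delta_{p,m+1}(1-q_i^2)\qquad(m<p). \tag{2}$$
The algebra is graded by $\operatorname{wt}f_{i,m}=(-1)^{m+1}\alpha_i$.

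The bar extends to an anti-involution of $\widehat{\mathcal A}$ fixing the $f_{i,m}$. For homogeneous $X$ put $c(X)=q^{N(\operatorname{wt}X)}\overline X$. Then $c$ is a semilinear involution, and
$$c(XY)=q^{\operatorname{wt}X\cdot\operatorname{wt}Y}c(Y)c(X). \tag{3}$$

Let $x\mapsto x^{[m]}$ be the algebra map $U\to\widehat{\mathcal A}$ with $x_i^{[m]}=q_i^{1/2}f_{i,m}$. It is denoted $\varphi_m$ in [KKOP]. Since $c$ fixes $x_i^{[m]}$, comparing (3) with (F3) gives
$$c(b^{[m]})=b^{[m]}\qquad(b\in B). \tag{4}$$

Let $\widehat B$ be the set of sequences $\mathbf b=(b_k)_{k\in\mathbb Z}$ in $B$ with almost all $b_k=1$. This is the extended crystal. Put
$$P(\mathbf b)=\cdots b_1^{[1]}\,b_0^{[0]}\,b_{-1}^{[-1]}\cdots .$$
Write $\mathbf a\prec\mathbf b$ if $|a_k|\le|b_k|$ for all $k$, with at least one strict inequality. Each $\mathbf b$ has finitely many predecessors.

### 1.3. The theorem

Let $R$ be either $\mathcal Z$ or the ring
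$$\mathcal R=\{f\in\mathbb Q(q): f,\ \bar f\in\mathbb Z((q))\}.$$
Put
$$R_0=R\cap\mathbb Z[[q]],\qquad R_+=\{f\in qR_0:\ qf-\overline{qf}\in\mathcal Z\},\qquad L=\sum_{\mathbf b}R_0P(\mathbf b).$$

> **Statement $\mathrm{GB}(R)$.**
>
> (i) For each $\mathbf b\in\widehat B$ there is a unique $G(\mathbf b)\in L$ such that
> $$c(G(\mathbf b))=G(\mathbf b),\qquad G(\mathbf b)-P(\mathbf b)\in\sum_{\mathbf a\prec\mathbf b}R_+P(\mathbf a).$$
>
> (ii) The $G(\mathbf b)$ form an $R_0$-basis of $L$ and an $(R_0\cap\overline{R_0})$-basis of $L\cap c(L)$.
>
> (iii) $P(\mathbf b)-G(\mathbf b)\in\sum_{\mathbf a\prec\mathbf b}qR_0\,G(\mathbf a)$.

For $R=\mathcal Z$ we have $R_0=\mathbb Z[q]$, $R_+=q\mathbb Z[q]$ and $R_0\cap\overline{R_0}=\mathbb Z$. Thus $\mathrm{GB}(\mathcal Z)$ is exactly the main theorem of [KKOP] (Theorem 6.6), which is asserted there for every symmetrizable $C$.

**Theorem.** *Let $C$ be a symmetrizable generalized Cartan matrix.*

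**(A)** *If $C$ is of finite type, then $\mathrm{GB}(\mathcal Z)$ holds.*

**(B)** *For every $C$, $\mathrm{GB}(\mathcal R)$ holds. If, for a given $\mathbf b$, an element as in $\mathrm{GB}(\mathcal Z)$(i) exists, then it equals the element $G(\mathbf b)$ of $\mathrm{GB}(\mathcal R)$.*

**(C)** *If $C$ is not of finite type, then the existence assertion in $\mathrm{GB}(\mathcal Z)$(i) is false.*

### 1.4. Earlier work, and what is new

Hernandez and Leclerc [HL] found the presentation of $\widehat{\mathcal A}$ in type ADE, as that of a quantum Grothendieck ring. Oh and Park [OP] developed its PBW theory in finite type. Qunell [Qu] constructs a basis motivated by categorification.

The global basis theorem is due to [KKOP], and we know of no other proof of it. Later papers such as [KKOP2] and [Bi] quote it for arbitrary symmetrizable type. The argument in [KKOP] passes through:

* a presentation theorem for the $q$-boson algebra (§2);
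* a faithful representation of $\widehat{\mathcal A}$ (§4);
* two families of skew derivations and two bilinear forms on $\widehat{\mathcal A}$ (§5);
* a duality argument for integrality and a separate induction for triangularity (§6).

The integrality argument has a gap, which we locate in §3.1.

Our proof uses none of these steps. One identity, Lemma 1, yields the tensor decomposition of $\widehat{\mathcal A}$, the triangularity of $c$, and the ring containing the coefficients of $c$. Section 2 is the whole proof of (A) and (B). Its only inputs are (F1)–(F4), which concern $U$ alone, and Bergman's diamond lemma. Fact (F4) is used in one line, for (A); by (C), some input special to finite type is unavoidable. To our knowledge, this proof and the statements (B) and (C) are new.

Several ideas are borrowed.

* Lemma 1 is the multiplication rule of a Heisenberg double, in the present normalization. Chains of Heisenberg doubles appear in Kapranov [Kap].
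* Berenstein and Greenstein [BG] construct a canonical basis of a single Heisenberg double by Lusztig's lemma. They need cyclotomic multipliers, which they show are trivial in finite type. So denominators of the kind behind (C) were already visible in their setting.
* Formula (7) below expresses the known integrality of the quasi-$R$-matrix in finite type [L, 24.1.6].
* The last step is the usual Kazhdan–Lusztig argument [L, 24.2.1], which we write out.

## 2. Proof of (A) and (B)

Let $\widetilde{\mathcal A}$ be the algebra defined by the relations (2) alone, and define $x^{[m]}\in\widetilde{\mathcal A}$ for $x\in F$ as before. For *letters* $s=x_i^{[m]}$ and $t=x_j^{[p]}$ with $m<p$, relation (2) reads
$$st=\chi_{st}\,ts+\kappa_{st},\qquad \chi_{st}=q^{-\operatorname{wt}s\cdot\operatorname{wt}t},\qquad \kappa_{st}=\delta_{p,m+1}\,q_i\,(x_i,x_j). \tag{5}$$

**Lemma 1 (exchange formula).** *Let $x,y\in F$ be homogeneous. If $p>m+1$, then $x^{[m]}y^{[p]}=q^{-\operatorname{wt}x^{[m]}\cdot\operatorname{wt}y^{[p]}}\,y^{[p]}x^{[m]}$. For adjacent levels,*
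$$x^{[m]}y^{[m+1]}=\sum q^{|x|\cdot|y|-N(|x_{(1)}|)}\,(x_{(1)},y_{(2)})\;y_{(1)}^{[m+1]}\,x_{(2)}^{[m]}. \tag{6}$$

*Proof.* The first claim is immediate from (5). For (6), we may take $m=0$ and let $x,y$ be words in the $x_i$. The case $x=1$ is trivial.

Let $x=x_i$. Moving $x_i^{[0]}$ through $y^{[1]}$ by (5) gives
$$x_i^{[0]}y^{[1]}=q^{\alpha_i\cdot|y|}\Bigl(y^{[1]}x_i^{[0]}+q_i^{-1}(x_i,x_i)\sum_{y=ux_iv}q^{-\alpha_i\cdot|v|}(uv)^{[1]}\Bigr).$$
The sum is over the occurrences of $x_i$ in $y$, and we used $\alpha_i\cdot|u|=\alpha_i\cdot|y|-2d_i-\alpha_i\cdot|v|$. The component of $r(y)$ in $F\otimes x_i$ is $\sum q^{-\alpha_i\cdot|v|}uv\otimes x_i$. So this is (6) for $x_i$.

Now assume (6) for $x$, and write $\mu=|x_{(1)}|$. In each nonzero term, $|y_{(1)}|=|y|-\mu$. Multiply on the left by $x_i^{[0]}$ and apply the case just proved to $x_i^{[0]}y_{(1)}^{[1]}$. This gives
$$\begin{aligned}(x_ix)^{[0]}y^{[1]}=\sum q^{|x_ix|\cdot|y|-N(\mu)-\alpha_i\cdot\mu}\Bigl(&(x_{(1)},y_{(2)})\,y_{(1)}^{[1]}(x_ix_{(2)})^{[0]}\\ &+q_i^{-1}(x_ix_{(1)},y_{(2)})\,y_{(1)}^{[1]}x_{(2)}^{[0]}\Bigr).\end{aligned}$$
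In the second term we used coassociativity, in the form
$$\sum(x_i,y_{(2)})(w,y_{(3)})\,y_{(1)}=\sum(x_iw,y_{(2)})\,y_{(1)}\qquad(w\in F).$$
The result is (6) for $x_ix$, because $N(\mu+\alpha_i)=N(\mu)+\alpha_i\cdot\mu+d_i$ and
$$r(x_ix)=\sum\bigl(q^{-\alpha_i\cdot\mu}\,x_{(1)}\otimes x_ix_{(2)}+x_ix_{(1)}\otimes x_{(2)}\bigr).\qquad\square$$

**Lemma 2.** *The $P(\mathbf b)$ form a $K$-basis of $\widehat{\mathcal A}$.*

*Proof.* Read (5) as a rewriting rule. It replaces a word by a shorter word and a rearrangement with fewer pairs of letters in increasing order of level. So rewriting terminates. The only ambiguities are words $stu$ with strictly increasing levels. For these $\kappa_{su}=0$, and the two reductions are
$$\chi_{st}\chi_{su}\chi_{tu}\,uts+\chi_{st}\chi_{su}\kappa_{tu}\,s+\kappa_{st}\,u,$$
$$\chi_{st}\chi_{su}\chi_{tu}\,uts+\kappa_{tu}\,s+\chi_{su}\chi_{tu}\kappa_{st}\,u.$$
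They agree, since $\kappa$ vanishes unless its two letters have opposite weights. By the diamond lemma [Be], the words with weakly decreasing levels form a basis of $\widetilde{\mathcal A}$. Thus multiplication in decreasing order of level identifies $\widetilde{\mathcal A}$ with $\bigotimes_{k\in\mathbb Z}F$, where almost all factors of a tensor are $1$.

By (F1), the kernel of $\widetilde{\mathcal A}\to\widehat{\mathcal A}$ is spanned by the products $y_1^{[m_1]}\cdots y_n^{[m_n]}$ with some $y_k\in J$. Sort such a product by Lemma 1, then merge the factors of equal level. Every term keeps a factor in $J$, because $r(J)\subset J\otimes F+F\otimes J$, $(J,F)=0$, and $J$ is an ideal. So the kernel is the span of the tensors with a factor in $J$. Hence $\widehat{\mathcal A}\cong\bigotimes_kU$. $\square$

Let $S$ be the ring generated by $\mathcal Z$ and the values $(b,b')$ for $b,b'\in B$.

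**Lemma 3.** $c(P(\mathbf b))\in P(\mathbf b)+\sum_{\mathbf a\prec\mathbf b}S\,P(\mathbf a)$.

*Proof.* Put $w_k=\operatorname{wt}b_k^{[k]}$. By (3) and (4),
$$c(P(\mathbf b))=q^{\sum_{m<p}w_m\cdot w_p}\;\cdots b_{-1}^{[-1]}\,b_0^{[0]}\,b_1^{[1]}\cdots .$$
Let $m<p$ and $b,b'\in B$. By Lemma 1 and (1),
$$b^{[m]}b'^{[p]}\in q^{-\operatorname{wt}b^{[m]}\cdot\operatorname{wt}b'^{[p]}}\,b'^{[p]}b^{[m]}+\sum_{\substack{a,a'\in B\\ |a|<|b|,\ |a'|<|b'|}}S\,a'^{[p]}a^{[m]}.$$
For $p=m+1$, the leading term is the term of (6) with $|x_{(1)}|=0$.

Use this rule to reverse the order of the factors, exchanging each pair of levels once. At every stage, each term has exactly one element of $B$ at each level. Taking the leading term at every exchange cancels the prefactor and gives $P(\mathbf b)$. Every other choice lowers some degrees and raises none. $\square$

**Lemma 4.** *For $R=\mathcal Z$ or $\mathcal R$, the map $f\mapsto f-\bar f$ is a bijection from the additive group $R_+$ onto $\{p\in R:\bar p=-p\}$.*

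*Proof.* For $R=\mathcal Z$ this is clear, so let $R=\mathcal R$.

If $f\in R_+$ and $f=\bar f$, then $(q-q^{-1})f$ is an anti-invariant element of $\mathcal Z$. It is therefore divisible by $q-q^{-1}$ in $\mathcal Z$. So $f\in q\mathbb Z[q]$, and $f=\bar f$ forces $f=0$.

Given $p=-\bar p$, put $g=p/(1-q^2)\in\mathcal R$. Then $\overline{qg}=qg$ and $g-\bar g=p$. Expand $g=\sum g_nq^n$. The element
$$f=g-g_0-\sum_{n<0}g_n(q^n+q^{-n})$$
lies in $R_+$ and satisfies $f-\bar f=p$. $\square$

**Proof of (A) and (B).** Take $R=\mathcal Z$ in case (A) and $R=\mathcal R$ in case (B). Let $M$ be the matrix of $c$ in the basis $P$. By Lemma 3 it is unitriangular, with entries in $S$.

*The entries of $M$ lie in $R$.* In case (A), fact (F4) gives
$$(b,b')=\sum_E\,(b,E)\,(b',E)\,(E,E)^{-1}\in\mathcal Z, \tag{7}$$
so $S=\mathcal Z$. In case (B), $c^2=1$ gives $\overline M=M^{-1}$, so $\overline M$ also has entries in $S$. By (1), $S\subset\mathbb Q(q)\cap\mathbb Z((q))$. Hence the entries of $M$ lie in $\mathcal R$.

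*Part (i).* List the predecessors of $\mathbf b$ as $\mathbf a_1,\dots,\mathbf a_n$, with smaller elements first. The modules $V_j=\sum_{k\le j}R\,P(\mathbf a_k)$ are $c$-stable, and $V_0=0$.

Start with $X=P(\mathbf b)$, for which $c(X)-X\in V_n$. Suppose that
$$c(X)-X\in pP(\mathbf a_j)+V_{j-1}\qquad(p\in R).$$
Applying $c$ shows that $\bar p=-p$. By Lemma 4, $p=f-\bar f$ with $f\in R_+$. After replacing $X$ by $X+fP(\mathbf a_j)$, we have $c(X)-X\in V_{j-1}$. After $n$ steps $X$ is $c$-invariant, and we set $G(\mathbf b)=X$.

If two solutions differed, the last nonzero coefficient of their difference would be a bar-invariant element of $R_+$. Lemma 4 excludes this.

*Parts (ii) and (iii).* The matrix expressing $G$ in terms of $P$ is unitriangular, with off-diagonal entries in $qR_0$. Since sets of predecessors are finite, its inverse has the same form. This proves (iii), and shows that $L=\bigoplus R_0G(\mathbf b)$. Then $c(L)=\bigoplus\overline{R_0}\,G(\mathbf b)$. The $G(\mathbf b)$ are linearly independent over $K$, so (ii) follows.

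The last assertion of (B) follows from uniqueness, because $q\mathbb Z[q]\subset\mathcal R_+$. $\blacksquare$

## 3. Proof of (C)

Suppose the elements of $\mathrm{GB}(\mathcal Z)$(i) exist. By unitriangularity they span $\sum\mathcal ZP(\mathbf b)$, so this module is $c$-stable. The unit $1$ is one of the basis elements $P(\mathbf b)$. It therefore suffices to find $\mathbf b$ such that
$$c(P(\mathbf b))-P(\mathbf b)\ \text{ is a scalar that does not lie in }\mathcal Z. \tag{8}$$

### 3.1. A counterexample by direct calculation

Let $C=\begin{pmatrix}2&-2\\-2&2\end{pmatrix}$ and $d_1=d_2=1$. The canonical basis in degree $\alpha_1+\alpha_2$ is $\{f_1f_2,f_2f_1\}$. The element
$$z=\frac{x_1x_2-q^2x_2x_1}{1-q^4}$$
satisfies $(z,f_1f_2)=1$ and $(z,f_2f_1)=0$, so $z\in B$. It is the element $\langle12\rangle$ of [KKOP].

Put $u_i=x_i^{[0]}$, $v_i=x_i^{[1]}$ and $\kappa=q(1-q^2)$. For $\{i,j\}=\{1,2\}$, the defining relations (2) say
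$$u_iv_i=q^2v_iu_i+\kappa,\qquad u_iv_j=q^{-2}v_ju_i.$$
They give the ordinary commutators
$$\begin{aligned}[u_iu_j,\,v_iv_j]&=\kappa\,(v_iu_i+v_ju_j)+q^{-2}\kappa^2,\\ [u_iu_j,\,v_jv_i]&=\kappa\,(q^2v_iu_i+q^{-2}v_ju_j)+\kappa^2 .\end{aligned}$$
In the following combination the terms $v_iu_i$ cancel:
$$[u_1u_2-q^2u_2u_1,\ v_1v_2-q^2v_2v_1]=(q^{-2}-q^2)\kappa^2=(1-q^4)(1-q^2)^2 .$$

Take $P(\mathbf b)=z^{[1]}z^{[0]}$. Since $|z|\cdot|z|=0$, equations (3) and (4) give $c(P(\mathbf b))=z^{[0]}z^{[1]}$. Therefore
$$\boxed{\,c(P(\mathbf b))-P(\mathbf b)=\frac{1-q^2}{1+q^2}\notin\mathbb Z[q^{\pm1}].\,}$$
This proves (8) in type $A_1^{(1)}$.

The example also contradicts [KKOP, Prop. 6.2], which says that $\sum\mathcal ZP(\mathbf b)$ is a subalgebra. The proof there argues that a pairing $(\!(xy,uv)\!)$ lies in $\mathcal Z$ by induction on the height of $u$. The initial case $u=1$ is not treated, and it fails for $x=z^{[0]}$, $y=z^{[1]}$, $u=v=1$. As a check, the boxed fraction equals $(z,z)$, as (6) predicts, and this value agrees with formula (3.3) of [KKOP].

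### 3.2. Every matrix not of finite type

**Lemma 5.** *Suppose $C$ is not of finite type. Then there are $o\in I$ and $b\in B$, of degree $\nu$, such that $N(\nu)\le0$, the coefficient of $\alpha_o$ in $\nu$ is $1$, and $(b,Uf_i)=0$ for all $i\ne o$.*

*Proof.* Choose a minimal subset $I_1\subset I$ that is not of finite type. Its Dynkin diagram is connected.

There is an affine matrix $C'$, indexed by some $I'\subset I_1$, with $c_{ij}\le c'_{ij}$ for all $i,j\in I'$. This classical observation [HPR] is read off the tables in [Kac, §4.8], using the first row below that applies.

| Diagram of $I_1$ | Type of $C'$ |
|---|---|
| has an edge with $c_{ij}c_{ji}\ge4$ | $A_1^{(1)}$ or $A_2^{(2)}$ |
| has a cycle | $A_n^{(1)}$ |
| has a triple edge, hence a third vertex | $G_2^{(1)}$ or $D_4^{(3)}$ |
| has two double edges | $C_n^{(1)}$, $D_{n+1}^{(2)}$ or $A_{2n}^{(2)}$ |
| has a double edge and a branch vertex | $B_n^{(1)}$ or $A_{2n-1}^{(2)}$ |
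| is a path with one double edge | $F_4^{(1)}$ or $E_6^{(2)}$ |
| is a simply laced tree | $D_n^{(1)}$ or $E_n^{(1)}$ |

Let $\nu=\sum_{i\in I'}n_i\alpha_i$, where $(n_i)$ is the primitive positive null vector of $C'$. By the same tables, $n_o=1$ for some $o$. For $i\in I'$,
$$\alpha_i\cdot\nu\le d_i\sum_jc'_{ij}n_j=0.$$
In particular $N(\nu)\le0$.

Let $V=Uv$ be the simple integrable $U_q(\mathfrak g)$-module whose highest weight is the fundamental weight $\varpi$ at $o$. We claim that $\varpi-\nu$ is a weight of $V$. Since $\varpi-\alpha_o$ is a weight, we can choose a maximal $\mu$ with $\alpha_o\le\mu\le\nu$ such that $\varpi-\mu$ is a weight. Then $\gamma=\nu-\mu$ is supported on $I'\setminus\{o\}$.

For $i$ in the support of $\gamma$, maximality says that $\varpi-\mu-\alpha_i$ is not a weight. Integrability gives $(\varpi-\mu)\cdot\alpha_i\le0$, that is, $\mu\cdot\alpha_i\ge0$. Hence
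$$\gamma\cdot\gamma=\gamma\cdot\nu-\gamma\cdot\mu\le0.$$
By the minimality of $I_1$, the form is positive definite on the span of the $\alpha_i$ with $i\in I'\setminus\{o\}$. So $\gamma=0$, which proves the claim.

Since $f_iv=0$ for $i\ne o$, the claim shows that $U_\nu\not\subset\sum_{i\ne o}Uf_i$. Thus some canonical basis element of degree $\nu$ lies in none of these $Uf_i$. By (F2), its dual $b\in B$ is orthogonal to all of them. $\square$

**Proof of (C).** Take $b$ and $\nu$ from Lemma 5, and put $n=N(\nu)\le0$.

If $\mu\ne0$ does not involve $\alpha_o$, then $(b,U_{\nu-\mu}U_\mu)=0$. So the component of $r(b)$ in $U_{\nu-\mu}\otimes U_\mu$ vanishes.

Apply (6) with $x=y=b$. A term with $|x_{(1)}|=|y_{(2)}|=\mu$ uses two components of $r(b)$, whose right factors have degrees $\nu-\mu$ and $\mu$. Only one of these degrees involves $\alpha_o$. So the term vanishes unless $\mu=0$ or $\mu=\nu$, and
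$$b^{[0]}b^{[1]}=q^{2n}\,b^{[1]}b^{[0]}+q^{n}(b,b).$$
For $P(\mathbf b)=b^{[1]}b^{[0]}$, equations (3) and (4) now give
$$c(P(\mathbf b))=q^{-2n}\,b^{[0]}b^{[1]}=P(\mathbf b)+p,\qquad p=q^{-n}(b,b).$$

Since $c^2=1$, we have $\bar p=-p$. By (1) and $n\le0$, the scalar $p$ is a nonzero element of $\mathbb Z[[q]]$. If $p$ were in $\mathcal Z$, it would be a nonzero polynomial in $q$ with $\bar p=-p$, which is impossible. This proves (8). $\blacksquare$

## 4. Remarks

**The normalization in (B).** For the example of §3.1, the corrected basis element is
$$G(\mathbf b)=z^{[1]}z^{[0]}-\frac{q^2}{1+q^2}.$$
The condition $qf-\overline{qf}\in\mathcal Z$ in the definition of $R_+$ is a choice of normalization, and it is automatic over $\mathcal Z$. Some such condition is needed for uniqueness over $\mathcal R$, because $q/(1+q^2)\in q\mathcal R_0$ is bar-invariant.

**A version with polynomial coefficients in every type.** Following the idea of [BG], one can keep the ring $\mathcal Z$ and rescale the monomials instead. Every element of $\mathbb Q(q)$ has a bar-invariant denominator in $\mathcal Z$. So we can choose recursively nonzero bar-invariant $e_{\mathbf b}\in\mathcal Z$ with $e_{\mathbf b}M_{\mathbf a\mathbf b}/e_{\mathbf a}\in\mathcal Z$ for all $\mathbf a\prec\mathbf b$. In the basis $e_{\mathbf b}P(\mathbf b)$, the matrix of $c$ is unitriangular over $\mathcal Z$. The proof in §2 then gives all of $\mathrm{GB}(\mathcal Z)$, for every $C$, with $e_{\mathbf b}P(\mathbf b)$ in place of $P(\mathbf b)$ throughout.

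**Quantum Grothendieck rings.** In finite type, a $c$-invariant element $X\in P(\mathbf b)+qL$ equals $G(\mathbf b)$. Indeed, the coefficients of $X-G(\mathbf b)$ in the basis $G$ are bar-invariant elements of $q\mathbb Z[q]$. This is the property used in [KKOP, Theorem 7.4] to identify the normalized global basis with the $(t,q)$-characters of simple modules. That application involves only finite type, so (A) supplies what it needs and (C) does not affect it.
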